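\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\heading}[1]{\medskip\begin{center}#1\end{center}\nopagebreak}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Why do I stay in my world?\\ and how far can I trust my memory?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sudbery proposed that the projection postulate is an internal description of
unitary evolution, with an observer's experience jumping at Bell's rates. If
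there are $N$ possible experiences, these rates can magnify a small coupling
between branches by a factor of order $\sqrt N$. I give a law which keeps the
Born rule, never exceeds Bell's rates, and reduces the factor to $O(\log N)$
for all propositions about experience at once. The projection postulate for
imperfect records follows, with an error bound. No theory of histories which
obeys the Born rule can improve on the order $\log N$.
\end{abstract}

This paper is about the terms on which the Schr\"odinger equation and the
projection postulate can be reconciled. Sudbery \cite{Sudbery:me} gives them
different jobs. The first describes the universe from outside. The second
describes it from the standpoint of an observer, whose experience moves at
random with transition rates adapted from Bell \cite{Bell}. If such a motion is
to do the work of the projection postulate, there are three things we should
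ask of it:
\begin{enumerate}
\item At each time, experiences should have their Born probabilities;
\item A transition should occur only if the Hamiltonian drives it;
\item A memory which the Hamiltonian nearly preserves should be nearly certain
to persist.
\end{enumerate}
Bell's rates meet the first two demands, and they meet the third if ``nearly''
is replaced by ``exactly''. But memories are not exact, and it matters how the
error is passed on from the Hamiltonian to the history.

I will show that with Bell's rates the error can be multiplied by the square
root of the number $N$ of experiences, a factor exponential in the number of
bits in the observer. The same is true of the most recent robust
hidden-variable theory \cite{MNRW}. I will then give a law for which the factor
is at most proportional to the number of bits (Theorems \ref{main} and
\ref{collapse}), and prove that no law can do better (Theorem \ref{lower}).
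First let us see what goes wrong.

\heading{HOW TO LOSE ONE'S WORLD}

Let $V$ be a set of $N\ge2$ experiences, represented by mutually orthogonal
projections $\Pi_m$, of any rank, with sum $1$. They may belong to one
observer, or they may be the joint experiences of several, as in
\cite{Sudbery:histories}. The Hamiltonian $H(t)$ is bounded and piecewise
continuous in norm, $\hbar=1$, and the unit vector $|\Psi(t)\>$ satisfies the
Schr\"odinger equation. Put
\begin{equation}\label{current}
p_m=\<\Psi|\Pi_m|\Psi\>,\qquad J_{mn}=2\Im\<\Psi|\Pi_mH\Pi_n|\Psi\>.
\end{equation}
The current $J$ is antisymmetric, and $\dot p_m=\sum_nJ_{mn}$. In
\cite{Sudbery:me} the experience jumps from $n$ to $m$ at the rate
$J^+_{mn}/p_n$, where $x^+=\max(x,0)$.

A \emph{proposition}, such as ``I remember seeing the cat alive'', is a subset
$S\subseteq V$. Its projection is $\Pi_S=\sum_{m\in S}\Pi_m$, and the strength
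with which the Hamiltonian disturbs it is
\[
h(S)=\|[H,\Pi_S]\|=\|\Pi_SH(1-\Pi_S)\|.
\]

It is natural to think that an observer will not wander between macroscopically
distinct branches, because the matrix elements joining them are so small.
Hollowood \cite{Hollowood} argues in this way. But there are very many matrix
elements, and Bell's rule adds their contributions without allowing them to
cancel. Let $N\ge4$ be a power of $2$, let $A$ be a Hadamard matrix of order
$N/4$, and put
\begin{equation}\label{example}
W=\frac1{\sqrt N}\begin{pmatrix}A&-A\\-A&A\end{pmatrix},\qquad
H=\epsilon\begin{pmatrix}0&iW\\-iW^{\mathrm T}&0\end{pmatrix}.
\end{equation}
The experiences are the $N$ basis vectors, $S$ is the first half of them, and
every component of $|\Psi\>$ is $N^{-1/2}$. Since $\|W\|=1$, we have
$h(S)=\epsilon$. The rows and columns of $W$ sum to zero, so $H$ annihilates
each of the branches $\Pi_S|\Psi\>$ and $(1-\Pi_S)|\Psi\>$. According to the
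projection postulate, an observer who finds that $S$ is true will always find
it true.

The current between the halves, however, is $2\epsilon W/N$, and each row and
column of $W$ has $N/4$ entries of each sign. So from every experience Bell's
process crosses to the other half at the total rate $\epsilon\sqrt N/2$. The
probability that the observer is in the wrong branch at time $t$ is
\[
\tfrac12\big(1-e^{-\epsilon\sqrt N\,t}\big).
\]
With $\epsilon=N^{-1/4}$ and $N$ large, the coupling is negligible and the
branch is forgotten almost at once.

A related question has been studied in discrete time. Aaronson \cite{Aaronson}
considers rules which assign to a state and a unitary $U$ a joint distribution
for the values before and after $U$. His axiom of \emph{indifference} protects
exactly conserved propositions. His axiom of \emph{robustness} limits the
effect of perturbations, but allows losses polynomial in $N$; his flow theory
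satisfies both. Malavolta, Nieuwboer, Ramachandran and Walter \cite{MNRW} have
shown that his Schr\"odinger theory, which rescales the matrix $(|U_{mn}|)$ to
have the Born marginals $p$ and $p'$, is not robust. They obtain a robust
theory by capping the joint probabilities at $2|U_{mn}|\sqrt{p'_mp_n}$; it
agrees with the uncapped one whenever the latter respects the caps.

Both Schr\"odinger theories suffer the same loss as Bell's. Take an orthogonal
matrix $O$ of order $N/2$ with entries $\pm\sqrt{2/N}$, the maximally mixed
state, and
\[
U=\begin{pmatrix}\cos\epsilon&-O\sin\epsilon\\
O^{\mathrm T}\sin\epsilon&\cos\epsilon\end{pmatrix},\qquad
\tan\epsilon=\sqrt{2/N}.
\]
All rows and columns of $(|U_{mn}|)$ sum to $2\cos\epsilon>1$, so the joint
distribution is $|U_{mn}|/(2N\cos\epsilon)$, which respects the caps. The
probability of changing halves is $\frac12$, although
$\|[U,\Pi_S]\|<\sqrt{2/N}$.

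\heading{PROBABILITIES WITHOUT EDDIES}

The current in \eqref{example} goes round in circles. Bell's rates are the
smallest which produce the current $J$ \cite{DGTZ}, but the Born rule
constrains only its divergence, so we are free to remove circulating parts
\cite{BD}. Call a matrix $F$ a \emph{thinning} of $J$ if
\begin{equation}\label{thinning}
0\le F_{mn}\le J^+_{mn},\qquad \sum_n(F_{mn}-F_{nm})=\sum_nJ_{mn}.
\end{equation}
The thinnings form a compact convex set, which contains $J^+$. Let
$\delta_S(m,n)$ be $1$ if exactly one of $m,n$ belongs to $S$, and $0$
otherwise. The \emph{traffic} across $S$, counted in both directions, is
\[
F(S)=\sum_{m,n}F_{mn}\,\delta_S(m,n).
\]
I will compare it with the \emph{leak} of $S$, the largest net current between
a part of $S$ and a part of its complement:
\[
c(S)=\max_{A\subseteq S,\ B\subseteq V\setminus S}|J(A,B)|,\qquad
J(A,B)=\sum_{m\in A,\,n\in B}J_{mn}.
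\]
For such $A$ and $B$, equation \eqref{current} gives
\begin{equation}\label{leak}
|J(A,B)|\le2h(S)\sqrt{p(A)p(B)},\qquad\text{so that}\qquad c(S)\le h(S).
\end{equation}
The leak depends on the state, and it can be much smaller than $h(S)$.

Removing an eddy for the sake of one proposition may use up the means of
helping another. We do not know in advance which propositions will serve as
memories, so we need one thinning which is good for all $2^N$ of them. The main
result is that there always is one.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that every real antisymmetric
$N\times N$ matrix $J$ has a thinning $F$ with
\[
F(S)\le\kappa\,c(S)\quad\text{for every }S\subseteq V,\qquad
\text{where }\kappa=C_0\ln N.
\]
\end{theorem}

I postpone the proof until we have seen what the theorem is for. To obtain a
definite law, take the least $\kappa'\ge0$ for which some thinning satisfies
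$F(S)\le\kappa'c(S)$ for all $S$. Among the thinnings which do so, let $F^*$ be
the one with the least $\sum F_{mn}^2$. It exists by compactness, and it is
unique by strict convexity. It is a semialgebraic function of $J$, and hence
measurable, because it is defined by quantified polynomial inequalities. The
laws of motion I propose are these:
\begin{enumerate}
\item Seen from outside, $|\Psi(t)\>$ obeys the Schr\"odinger equation.
\item Seen from inside, the experience $X_t$ has the initial distribution
$p(0)$ and jumps from $n$ to $m$ at the rate
\begin{equation}\label{law}
T_{mn}(t)=F^*_{mn}(t)/p_n(t).
\end{equation}
\end{enumerate}
No constant has to be chosen, and no labelling of experiences is preferred. If
$J^+$ has no directed cycle, as in a simple decay, then $J^+$ is the only
thinning and \eqref{law} is Bell's rule. If the Born probabilities are
constant, as in \eqref{example}, then $F^*=0$ and the observer stays put.

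The rates can be singular at zeros of $p_n$. This is dealt with by the argument
which Georgii and Tumulka \cite{GT} gave for Bell's process. I state it for
countable $V$, for later use.

\begin{lemma}\label{exist}
Let $F(t)$ be a measurable thinning of $J(t)$ with $\sum_{m,n}F_{mn}$ locally
integrable. The Markov process with rates $T_{mn}=F_{mn}/p_n$ and initial
distribution $p(0)$ exists for all $t\ge0$ and has distribution $p(t)$. The
expected number of jumps from $n$ to $m$ in any interval is the integral of
$F_{mn}$ over that interval.
\end{lemma}

\begin{proof}
Where $p_n=0$, no current enters or leaves $n$, and we set $T_{mn}=0$. Put
$q_n=\sum_mT_{mn}$. Let $g_n(s,t)=\exp(-\int_s^tq_n)$ if $p_n>0$ throughout
$[s,t]$, and $g_n(s,t)=0$ otherwise. By \eqref{thinning},
$\dot p_n=\sum_mF_{nm}-q_np_n\ge-q_np_n$. Hence $g_n(s,t)\le p_n(t)/p_n(s)$,
and the process leaves $n$ before $p_n$ can vanish. Integrating the equation
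for $p_n$ from its last zero before $t$, or from $0$ if there is none, shows
that $\mu=p$ solves
\[
\mu_n(t)=p_n(0)g_n(0,t)+\int_0^t\sum_mT_{nm}(s)\mu_m(s)g_n(s,t)\,ds .
\]
The distribution $\mu$ of the process, killed if its jumps accumulate, is the
least non-negative solution: iterating the equation is the same as expanding in
the number of jumps. So $\mu\le p$. The expected number of jumps,
$\int\sum T_{mn}\mu_n$, is therefore finite on bounded intervals, and jumps do
not accumulate. Thus $\sum_n\mu_n=1$, whence $\mu=p$ and $T_{mn}\mu_n=F_{mn}$.
\end{proof}

In particular, under \eqref{law} the expected number of changes in the truth
value of \emph{any} proposition $S$ is at most $\kappa\int c(S)\,dt$.

\heading{COLLAPSE FROM THE INSIDE}

Sudbery has compared Bell's probabilities for histories with those of the
projection postulate \cite{Sudbery:histories}. In his examples the two can
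differ, while a perfect memory, read at the end by the Born rule, reproduces
the projection probabilities. We can now treat imperfect memories, and the
history which is actually lived as well as the one which is finally remembered.

Suppose results are registered at times $t_1<\dots<t_k$. The $i$th
\emph{record} is a partition of $V$, with one cell for each possible result.
Let $H_i=\sum_\alpha\Pi_\alpha H\Pi_\alpha$, summed over the cells $\alpha$ of
this partition, and measure the imperfection of the record by
\[
\epsilon_i=\int_{t_i}^{t_k}\|H(t)-H_i(t)\|\,dt .
\]
Nothing is assumed about the interaction which makes the record before $t_i$.
Let $P(\alpha_1,\dots,\alpha_k)$ be the probability under \eqref{law} that
$X_{t_i}\in\alpha_i$ for all $i$. With $U(t,s)$ the unitary propagator, the
projection postulate gives instead
\[
P_{\text{proj}}(\alpha_1,\dots,\alpha_k)=
\big\|\Pi_{\alpha_k}U(t_k,t_{k-1})\cdots\Pi_{\alpha_2}U(t_2,t_1)
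\Pi_{\alpha_1}|\Psi(t_1)\>\big\|^2 .
\]

\begin{theorem}\label{collapse}
For every choice of times and records, the probability that the $i$th record
changes at any time in $[t_i,t_k]$ is at most $2\kappa\epsilon_i$, and
\begin{equation}\label{tv}
\tfrac12\sum_{\alpha_1,\dots,\alpha_k}|P-P_{\mathrm{proj}}|
\le2(\kappa+1)\sum_i\epsilon_i .
\end{equation}
\end{theorem}

\begin{proof}
Form $S$ by including each cell of the $i$th record independently with
probability $\frac12$. A jump between different cells crosses $S$ with
probability $\frac12$, so the expected rate of such jumps is $2\,\E F^*(S)$.
Since $\Pi_S$ commutes with $H_i$, we have $h(S)\le\|H-H_i\|$. The first
assertion now follows from Theorem \ref{main}, inequality \eqref{leak} and
Lemma \ref{exist}.

Let $P_0=\|\Pi_{\alpha_k}\cdots\Pi_{\alpha_1}|\Psi(t_k)\>\|^2$. This is the
distribution of the $k$ cells containing $X_{t_k}$, so by the first assertion
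it is within $2\kappa\sum\epsilon_i$ of $P$ in total variation.

To compare $P_0$ with $P_{\text{proj}}$, let $M_i$ be the isometry
$|\phi\>\mapsto\sum_\alpha\Pi_\alpha|\phi\>\ox|\alpha\>$ which copies the $i$th
record into a new register. These isometries commute with each other, and $M_i$
commutes with $H_i$. Hence $\|M_iH-HM_i\|\le2\|H-H_i\|$, and by Duhamel's
formula
\[
\|M_iU(t,s)-U(t,s)M_i\|\le2\int_s^t\|H-H_i\|.
\]
Moving each $M_i$ to the left in
$M_kU(t_k,t_{k-1})\cdots U(t_2,t_1)M_1|\Psi(t_1)\>$ shows that this unit vector
is within $2\sum\epsilon_i$ of $M_k\cdots M_1|\Psi(t_k)\>$. Measuring the
registers gives $P_{\text{proj}}$ in the first state and $P_0$ in the second,
and the total variation distance is at most the distance between the vectors.
\end{proof}

The same law gives a stable form of Aaronson's indifference.

\begin{corollary}
For every unitary $U$ and density matrix $\sigma$ on $\mathbb C^N$ there are
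random basis labels $X,X'$, with the Born distributions of $\sigma$ and
$U\sigma U^\dagger$, such that for all sets $A,B$ of labels
\[
\Prob(\text{exactly one of }X\in A,\ X'\in B\text{ holds})
\le\tfrac\pi2C_0\ln(2N)\,\|U\Pi_A-\Pi_BU\|.
\]
\end{corollary}

\begin{proof}
Purify $\sigma$ and add a qubit in the state $|0\>$. Take the $2N$ experiences
$(0,m)$ and $(1,m)$, and $H=|1\>\<0|\ox U+|0\>\<1|\ox U^\dagger$. In time
$\pi/2$ this flips the qubit and applies $U$. Let $(0,X)$ and $(1,X')$ be the
initial and final experiences under \eqref{law}. The event in question requires
a crossing of $S=(\{0\}\times A)\cup(\{1\}\times B)$, for which
$h(S)=\|U\Pi_A-\Pi_BU\|$.
\end{proof}

\heading{COULD ANY LAW DO BETTER?}

One might hope to be rid of $N$ altogether. The next result shows that this is
impossible, even for laws which are not Markovian and take no notice of Bell's
current. The construction uses the quantum codes of Calderbank, Shor and Steane
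\cite{CS,Steane}. Let an experience be a string of $\ell$ bits, so that
$N=2^\ell$, and let $S_j$ be the proposition that the $j$th bit is $1$.

\begin{theorem}\label{lower}
For every even $\ell$ there are a constant Hamiltonian, an initial state and a
time $\tau$ such that $\tau h(S_j)\le5\pi/\ell$ for all $j$, and yet, for any
random pair $(X_0,X_\tau)$ with the Born marginals, one of the bits changes
with probability at least $\frac1{10}$.
\end{theorem}

\begin{proof}
By the binary entropy bound, at most $2^{0.47\ell}$ words in $\mathbb F_2^\ell$
have weight less than $\ell/10$. A random subspace of dimension $\ell/2$
contains a given non-zero word with probability less than $2^{-\ell/2}$. So
there is such a subspace $D$ whose non-zero words all have weight at least
$\ell/10$. At most $2^{0.97\ell}$ words lie at Hamming distance less than
$\ell/10$ from its dual $D^\perp$, so there is a word $v$ with
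$w=\dist(v,D^\perp)\ge\ell/10$. Define
\[
H=\sum_z\dist(z,D^\perp)\,|\hat z\>\<\hat z|,\qquad
|\hat z\>=2^{-\ell/2}\sum_x(-1)^{x\cdot z}|x\>.
\]
The unitary $Z_j=1-2\Pi_{S_j}$ changes the $j$th bit of $z$ in $|\hat z\>$, and
this alters $\dist(z,D^\perp)$ by at most $1$. Hence
$h(S_j)=\frac12\|Z_jHZ_j-H\|\le\frac12$.

Now consider the orthonormal states
\[
|+\>=|D|^{-1/2}\sum_{x\in D}|x\>,\qquad
|-\>=|D|^{-1/2}\sum_{x\in D}(-1)^{v\cdot x}|x\>.
\]
They are superpositions of $|\hat z\>$ with $z\in D^\perp$ and $z\in v+D^\perp$
respectively, so they have energies $0$ and $w$. In time $\tau=\pi/w$ the state
$(|+\>+|-\>)/\sqrt2$ evolves to $(|+\>-|-\>)/\sqrt2$, and
$\tau h(S_j)\le5\pi/\ell$. The Born rule requires $X_0$ and $X_\tau$ to be
words of $D$ with $v\cdot X_0=0$ and $v\cdot X_\tau=1$. They therefore differ,
with certainty, in at least $\ell/10$ places. Averaging over $j$ completes the
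proof.
\end{proof}

So the factor $\kappa$ in Theorem \ref{main} cannot be less than $\ell/50\pi$,
and the logarithm in the corollary is also needed. If the $j$th bit alone is
read at times $0$ and $\tau$, the projection postulate gives a change with
probability at most $\|[U(\tau,0),\Pi_{S_j}]\|^2\le(5\pi/\ell)^2$. For
$\ell\ge80$, under any law whatever, the left side of \eqref{tv} is then at
least $\frac1{20}$ for some $j$, while $\sum\epsilon_i\le5\pi/\ell$. Other
values of $N$ are covered by adding unoccupied experiences. Thus $\log N$ is
the exact order of the best factor in all three results.

\heading{WHY THE LOGARITHM IS ENOUGH}

I now prove Theorem \ref{main}. The plan is to replace the requirement on all
propositions by a requirement on a random one, and then to use duality to turn
it into an estimate for a single kernel. The first move is familiar from
R\"acke's work on routing \cite{Racke}. The random partitions used below are
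those of the Mondrian process \cite{RoyTeh} and of random-threshold clustering
\cite{Gupta}. The idea of making the costs at different scales add up to one
logarithm comes from Fakcharoenphol, Rao and Talwar \cite{FRT}. The new
difficulty is that the cancellations in $J$ must survive throughout; Lemma
\ref{separate} is designed for this. From now on $C$ denotes an absolute
constant, which may change from line to line.

For a real kernel $k$ on $V\times V$, let $\gamma(k)$ be the infimum of
$\max_m\|x_m\|\max_n\|y_n\|$ over representations $k(m,n)=\<x_m,y_n\>$ in a
real Hilbert space. This is the Schur multiplier norm (see \cite{AP}). I need
five standard facts.
\begin{enumerate}
\item[(a)] $\gamma$ is a norm, and $\gamma(kk')\le\gamma(k)\gamma(k')$ for
pointwise products. A kernel which depends on one variable only has $\gamma$ at
most its largest modulus. The indicator that $m$ and $n$ lie in the same cell
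of a partition has $\gamma=1$.

\item[(b)] If $g$ is smooth with compact support, the kernel $g(a_m-b_n)$ has
$\gamma$ bounded by a constant depending only on $g$, for any real numbers
$a_m,b_n$. This follows by writing $g$ as a Fourier integral.

\item[(c)] The kernel $\sgn(f_m-f_n)$ has $\gamma\le2\lceil\log_2N\rceil$. To
see this, number the distinct values of $f$ in increasing order, in binary. The
kernel is the sum over $i$ of the difference of the $i$th digits, multiplied by
the indicator that all the higher digits agree.

\item[(d)] If $k=\E\sum_js_j(m)s_j(n)G_j(m,n)$ with random $s_j$ and $G_j$, and
$\gamma(G_j)\le C$, then $\gamma(k)\le C\max_m\E\sum_js_j(m)^2$. For this, take
the direct sum and integral of the representations of the $G_j$.

\item[(e)] For every $S$,
\begin{equation}\label{groth}
\Big|\sum_{m\in S,\,n\notin S}J_{mn}k(m,n)\Big|\le8\gamma(k)\,c(S).
\end{equation}
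Indeed, Grothendieck's inequality says that for any real matrix $(A_{mn})$ the
sum $\sum A_{mn}k(m,n)$ is at most $K_G\gamma(k)$ times the maximum of
$\sum A_{mn}\xi_m\eta_n$ over signs $\xi_m,\eta_n$, where $K_G<2$ (see
\cite{AN}). A sum with signs splits into four sums over rectangles.
\end{enumerate}

Fix a probability distribution $\lambda$ on the subsets of $V$. It defines a
pseudometric
\[
d(m,n)=\sum_S\lambda_S\,\delta_S(m,n)\le1 .
\]
Let sets drawn independently from $\lambda$ arrive at the times of a Poisson
process of rate $1$. At time $r$, those which have arrived partition $V$; write
$\Omega_r(m)$ for the cell containing $m$. Two points are in the same cell with
probability $e^{-rd(m,n)}$, so $\gamma(e^{-rd})\le1$ by (a).

\begin{lemma}\label{entropy}
Fix $m$, and let $Y_r$ be chosen uniformly from $\Omega_r(m)$. Then
$\int_0^\infty\E\,d(m,Y_r)\,dr\le\ln N$.
\end{lemma}

\begin{proof}
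Let $x_S$ be the fraction of $\Omega_r(m)$ which $S$ separates from $m$. Then
\[
\frac{d}{dr}\,\E\ln|\Omega_r(m)|=\E\sum_S\lambda_S\ln(1-x_S)
\le-\E\sum_S\lambda_Sx_S=-\E\,d(m,Y_r).
\]
Now integrate, using $0\le\ln|\Omega_r(m)|\le\ln N$.
\end{proof}

The kernel $e^{-rd}$ is small for distant pairs, but we shall need one which
vanishes for them.

\begin{lemma}\label{separate}
For each $\rho=2^{-i}$, $i\ge1$, there are a symmetric kernel $Q_\rho$ with
values in $[0,1]$, random functions $s_{\rho,j}$ on $V$, and random kernels
$G_{\rho,j,S}$ with $\gamma(G_{\rho,j,S})\le C$, such that
\begin{gather}
Q_\rho=0\ \text{ where }d\ge\rho,\qquad
1-Q_\rho\ge\frac d{4\rho}\ \text{ where }d<\rho,\label{Q1}\\
\rho\,(1-Q_\rho)=\sum_S\lambda_S\,\delta_S\;
\E\sum_{j\ge0}s_{\rho,j}(m)s_{\rho,j}(n)\,G_{\rho,j,S},\label{Q2}\\
\sum_{i=1}^L\E\sum_{j\ge0}s_{2^{-i},j}(m)^2\le L+8\ln N
\quad\text{for all }m\text{ and }L.\label{Q3}
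\end{gather}
\end{lemma}

\begin{proof}
Fix $\rho$ and suppress it in the notation. Choose $\omega$ uniformly in
$[0,1)$, independently of the Poisson process, and put $r_0=0$ and
$r_j=(j-\omega)/\rho$ for $j\ge1$. Let $I_j(m,n)$ indicate that $m$ and $n$ are
in the same cell at time $r_j$. At each time $r_j$ with $j\ge1$, every cell
independently chooses one of its points, uniformly, as its centre. Let $y_j(m)$
be the centre of the cell containing $m$, and put $x_j(m)=d(m,y_j(m))/\rho$.

Take a fixed smooth function $\theta:\mathbb R\to[0,\pi/2]$ which is $0$ on
$(-\infty,\frac14]$ and $\pi/2$ on $[\frac12,\infty)$. Define
\[
\theta_j(m)=\theta(x_j(m)),\qquad s_0(m)=1,\qquad
s_j(m)=s_{j-1}(m)\sin\theta_j(m).
\]
We can think of $s_j(m)$ as an amplitude for $m$ to have escaped capture by the
first $j$ centres.

For $j\ge1$, $s_j(m)$ vanishes unless $x_j(m)>\frac14$, and $r_j$ is uniformly
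distributed between $(j-1)/\rho$ and $j/\rho$. Therefore
\[
\E\sum_{j\ge0}s_j(m)^2\le1+\rho\int_0^\infty
\Prob\big(d(m,Y_r)>\rho/4\big)\,dr .
\]
The powers of $2$ which are less than $4a$ add up to at most $8a$. Summing over
$\rho$ and using Lemma \ref{entropy} thus gives \eqref{Q3}. In particular
$\E s_j(m)^2\to0$ as $j\to\infty$.

Write $\sigma_j=s_j(m)s_j(n)$, and define the non-negative kernels
\begin{align*}
Q&=\E\sum_{j\ge1}\sigma_{j-1}I_j\cos\theta_j(m)\cos\theta_j(n),\\
A_j&=\sigma_{j-1}(I_{j-1}-I_j),\\
B_j&=\sigma_{j-1}I_j\big[1-\cos(\theta_j(m)-\theta_j(n))\big].
\end{align*}
The difference $\sigma_{j-1}I_{j-1}-\sigma_jI_j$ equals $A_j+B_j$ plus the
$j$th term in the sum for $Q$. Since $\sigma_0I_0=1$ and $\E\sigma_j\to0$, it
follows that
\begin{equation}\label{telescope}
1-Q=\E\sum_{j\ge1}(A_j+B_j).
\end{equation}
Hence $Q\le1$. A term of $Q$ vanishes unless $m$ and $n$ are both at distance
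less than $\rho/2$ from a common centre, so $Q=0$ where $d\ge\rho$. Where
$d<\rho$ we have $r_1d\le1$, and so
\[
1-Q\ge\E A_1=\E(1-e^{-r_1d})\ge\tfrac12\,d\;\E r_1=\frac d{4\rho}.
\]
This proves \eqref{Q1}.

It remains to put \eqref{telescope} in the form \eqref{Q2}. Given $\omega$ and
everything up to time $r_{j-1}$, the conditional expectation of $\rho A_j$ is
\[
\sum_S\lambda_S\delta_S\;\sigma_{j-1}\cdot
\rho\,I_{j-1}\int_0^{r_j-r_{j-1}}e^{-rd}\,dr .
\]
The kernel after the dot has $\gamma\le1$, because $r_j-r_{j-1}\le1/\rho$.

For $B_j$, write $x=x_j(m)$ and $x'=x_j(n)$, and let $g$ range over the two
functions $\cos\theta$ and $\sin\theta$. Then
\begin{gather*}
1-\cos(\theta(x)-\theta(x'))=\sum_gg(x)\big(g(x)-g(x')\big)=(x-x')\,\Gamma_j,\\
\Gamma_j=\sum_gg(x)\int_0^1g'\big(vx+(1-v)x'\big)\,dv .
\end{gather*}
Each $g'$ is smooth with compact support, so $\gamma(\Gamma_j)\le C$ by (a) and
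(b). Where $I_j=1$, the points $m$ and $n$ have the same centre $y=y_j(m)$, and
\[
\rho(x-x')=\sum_S\lambda_S\big(\delta_S(m,y)-\delta_S(n,y)\big)
=\sum_S\lambda_S\,\delta_S(m,n)\big(2\delta_S(m,y)-1\big).
\]
The last factor is a sign depending only on $m$. So
\[
\rho B_j=\sum_S\lambda_S\delta_S\;\sigma_{j-1}\cdot
I_j\big(2\delta_S(m,y_j(m))-1\big)\Gamma_j ,
\]
and the kernel after the dot has $\gamma\le C$. Taking $G_{\rho,j-1,S}$ to be
the sum of the two kernels just found gives \eqref{Q2}.
\end{proof}

We can now prove the theorem up to a small additive error.

\begin{lemma}\label{floor}
Every $J$ has a thinning $F$ such that, for all $S$,
\[
F(S)\le C\ln N\;c(S)+N^{-2}\max_{m,n}|J_{mn}|.
\]
\end{lemma}

\begin{proof}
By the minimax theorem, it is enough to show that for each distribution
$\lambda$
\begin{equation}\label{target}
\min_F\sum_{m,n}F_{mn}d(m,n)\le C\ln N\sum_S\lambda_Sc(S)+N^{-2}\max|J_{mn}|,
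\end{equation}
the minimum being over thinnings. Introduce multipliers $f_m$ for the equations
in \eqref{thinning}, and write $u=f_m-f_n$. Linear programming duality shows
that the left side of \eqref{target} equals
\begin{equation}\label{dual}
\max_f\ \min_{0\le F\le J^+}\sum_{m,n}\big[J^+_{mn}u+F_{mn}(d-u)\big]
=\max_f\sum_{m,n}J^+_{mn}\min(u,d).
\end{equation}

Fix $f$. Let $\phi$ be a fixed smooth even function, non-increasing on
$[0,\infty)$, which is $1$ on $[-4,4]$ and $0$ outside $[-8,8]$. Put
$\chi(x)=\phi(x/2)-\phi(x)$, $L=\lceil\log_2(8N^4)\rceil$ and $\rho_i=2^{-i}$.
Then
\[
1=\big(1-\phi(u)\big)+\sum_{i=1}^L\chi(u/\rho_i)+\phi(2^Lu),
\]
and all the terms are non-negative. Define the antisymmetric kernel
\[
K=\big(1-\phi(u)\big)\sgn(u)\,d+\sum_{i=1}^L\chi(u/\rho_i)\,u\,(1-Q_{\rho_i}).
\]
I claim that $K\ge\min(u,d)-N^{-4}$. Since $K$ is a convex combination of
$\sgn(u)d$, the numbers $u(1-Q_{\rho_i})$, and $0$, we need only check each of
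these where its weight is non-zero.
\begin{itemize}
\item For $\sgn(u)d$ we have $|u|\ge4>d$, so $\sgn(u)d\ge\min(u,d)$.
\item For $u(1-Q_{\rho_i})$ we have $|u|\ge4\rho_i$. If $u<0$, the number is at
least $u$. If $u>0$, then by \eqref{Q1} it equals $u$ when $d\ge\rho_i$, and is
at least $d$ when $d<\rho_i$.
\item For $0$ we have $|u|\le N^{-4}$.
\end{itemize}
This proves the claim. Because $K$ is antisymmetric,
$\sum J^+_{mn}K=\frac12\sum J_{mn}K$. The sum in \eqref{dual} is therefore at
most
\[
\tfrac12\sum_{m,n}J_{mn}K(m,n)+N^{-2}\max|J_{mn}|.
\]

By \eqref{Q2}, $K=\sum_S\lambda_S\delta_Sk_S$, where
\[
k_S=\big(1-\phi(u)\big)\sgn(u)+\sum_{i=1}^L\E\sum_{j\ge0}
s_{\rho_i,j}(m)s_{\rho_i,j}(n)\,\frac u{\rho_i}\chi\Big(\frac u{\rho_i}\Big)
G_{\rho_i,j,S}.
\]
The first term has $\gamma\le C\ln N$, by (a), (b) and (c). For the second,
apply (b) to the function $x\chi(x)$, and then apply (d) to the sum over both
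$i$ and $j$. By \eqref{Q3}, the result is $\gamma\le C(L+8\ln N)$. Thus
$\gamma(k_S)\le C\ln N$. Applying \eqref{groth} to $S$ and to its complement,
which have the same leak, gives
$\frac12\sum J_{mn}K\le C\ln N\sum_S\lambda_Sc(S)$. This proves \eqref{target}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The additive error is removed by treating currents of different sizes
separately. Put $\Lambda=N^2$. For each integer $b$, let $\pi_b$ be the
partition of $V$ into the connected components of the graph whose edges are the
pairs with $|J_{mn}|\ge\Lambda^b$. Let $J^{(b)}$ agree with $J$ on pairs which
are in the same cell of $\pi_b$ but in different cells of $\pi_{b+1}$, and
vanish elsewhere. Each non-zero entry of $J$ belongs to exactly one $J^{(b)}$,
and the entries of $J^{(b)}$ have modulus less than $\Lambda^{b+1}$.

We obtain $J^{(b)}$ by multiplying $J$ by a kernel with $\gamma\le2$, so by (a)
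and \eqref{groth} its leak across $S$ is at most $16c(S)$. Lemma \ref{floor}
gives a thinning $F^{(b)}$ of $J^{(b)}$ with
\begin{equation}\label{piece}
F^{(b)}(S)\le C\ln N\;c(S)+\Lambda^b\quad\text{for all }S.
\end{equation}
The sum $F=\sum_bF^{(b)}$ is a thinning of $J$.

If $c(S)=0$, no current crosses $S$, and $F(S)=0$. Otherwise choose $\beta$ so
that the largest $|J_{mn}|$ across $S$ lies in
$[\Lambda^\beta,\Lambda^{\beta+1})$; then $c(S)\ge\Lambda^\beta$. For
$b>\beta$, no cell of $\pi_b$ meets both $S$ and its complement, so
$F^{(b)}(S)=0$. For $b=\beta$ and $b=\beta-1$, \eqref{piece} gives
$F^{(b)}(S)\le C\ln N\,c(S)+c(S)$. The remaining $F^{(b)}$ have between them at
most $N^2$ non-zero entries, each less than $\Lambda^{\beta-1}$, so they
contribute at most $\Lambda^\beta\le c(S)$. Adding these bounds proves the
theorem.
\end{proof}

\heading{HOW MANY EXPERIENCES?}

It would be odd if the reliability of my memory depended on experiences which I
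have almost no chance of having. With a slight change in the law, it need not.
Let $V$ be finite or countable, and put
\[
\mathcal E=1+\int_0^\infty\Big(\sum_{m:\ p_m<e^{-x}}p_m\Big)^{1/2}dx .
\]
Without the square root, the integral would be the Shannon entropy of $p$. For
finite $V$ the sum is at most $\min(1,Ne^{-x})$, so $\mathcal E\le3+\ln N$.

\begin{theorem}\label{infinite}
The current \eqref{current} has a thinning, measurable in $t$, with
$F(S)\le C\,\mathcal E\,h(S)$ for every $S$ whenever $\mathcal E$ is finite. If
$\mathcal E(t)$ is locally integrable, the corresponding process exists and
obeys the Born rule, and Theorem \ref{collapse} holds for it with
$\kappa\epsilon_i$ replaced by $C\int_{t_i}^{t_k}\mathcal E\,\|H-H_i\|\,dt$.
\end{theorem}

\begin{proof}
The sums in \eqref{thinning} converge absolutely, since
$\sum_n|J_{mn}|\le2\|H\|$ by the Cauchy--Schwarz inequality. Let
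$V_a=\{m:p_m\ge\exp(-2^a)\}$ for $a\ge0$, and $V_{-1}=\emptyset$. Then
$|V_a|\le\exp(2^a)$. Let $J_a$ be the part of $J$ on pairs which lie in $V_a$
but not both in $V_{a-1}$; these parts add up to $J$.

For $A\subseteq S\cap V_a$ and $B\subseteq V_a\setminus S$,
\[
J_a(A,B)=J(A\setminus V_{a-1},B)+J(A\cap V_{a-1},B\setminus V_{a-1}).
\]
By \eqref{leak}, the leak of $J_a$ is at most
$4h(S)\sqrt{p(V\setminus V_{a-1})}$. Let $F$ be the sum of the thinnings $F^*$
of the $J_a$, each formed on the finite set $V_a$. By Theorem \ref{main},
\[
F(S)\le C\,h(S)\sum_{a\ge0}2^a\sqrt{p(V\setminus V_{a-1})}
\le C\,\mathcal E\,h(S).
\]
Here the $a$th term of the sum, for $a\ge1$, is at most four times the part of
the integral in $\mathcal E$ between $2^{a-2}$ and $2^{a-1}$. Averaging over a
uniformly random $S$ gives $\sum F_{mn}\le C\mathcal E\|H\|$, so Lemma
\ref{exist} applies. The proof of Theorem \ref{collapse} then goes through with
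the new bound on $F(S)$.
\end{proof}

This covers cases outside the hypothesis of \cite{GT}, which requires Bell's
total traffic to be locally integrable. For example, take the direct sum of the
systems \eqref{example} with $\epsilon=1$ and $N=4^a$, $a\ge1$, and give the
$a$th system probability $2^{-a}$. Then $H$ is bounded and $\mathcal E$ is
finite, but Bell's total traffic is $\sum_a2^{-a}\cdot2^a/2=\infty$.

\heading{SUMMARY}

\begin{enumerate}
\item With Bell's rates, a proposition $S$ can change its truth value at a rate
of order $\sqrt N\,h(S)$, even when the projection postulate says that it never
changes.

\item The rates \eqref{law} are nowhere greater than Bell's and give the same
Born probabilities. Under them, every proposition changes at an expected rate
of at most $C_0\ln N$ times its leak.

\item The resulting histories obey the projection postulate, with an error of
order $\log N$ times the total imperfection of the records.

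\item No law which respects the Born rule can reduce the order of this factor.
For states of low entropy, in the sense of $\mathcal E$, the factor can be made
correspondingly small, even if $N$ is infinite.
\end{enumerate}

These are worst-case statements. The examples use highly non-local
Hamiltonians, and I have not shown that Bell's rates misbehave in a realistic
brain. Nor do I claim that \eqref{law} is easy to compute, that it is
continuous in $J$, or that it factorises over independent subsystems as Bell's
rule does. The theorems do not depend on whether the process is read as an
internal perspective or as a hidden variable. On either reading, an observer
can be promised that all well-protected memories are reliable, provided that
the protection improves in proportion to the number of bits in an experience;
and in general nothing less will do.

\end{document}
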